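# A converse to the Poisson partition calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** James (2002) proved that a sample from a tilted normalised completely random measure has a law of product form given a latent variable, and he derived the posterior. We remove the Poisson hypothesis and turn his theorem into a characterisation. If any exchangeable sequence has a conditional product form, with an arbitrary latent variable and normalising constants of at most factorial growth, then the weights are moments of a Lévy intensity, the posterior has James's form, and the prior is a mixture of his priors. The growth condition cannot be dropped. We also prove uniqueness of the mixture, characterise mixtures of normalised subordinators by positive definiteness, and determine which stable Poisson–Kingman priors have such a representation.

## 1. Background and results

Let $Y_1,Y_2,\dots$ be conditionally i.i.d. from a random probability measure $P$ on a Polish space $\mathcal Y$. For $\lambda=(n_1,\dots,n_k)$ with $|\lambda|=\sum n_j=n$, fix a partition of $\{1,\dots,n\}$ with these block sizes. Given a finite measure $\mu$, restrict $\mu^{\otimes n}$ to the vectors whose ties form exactly this partition, and record the $k$ distinct values. Call the resulting measure $\mu^\lambda$. The measures $p_\lambda=\mathbb E P^\lambda$ describe the law of the sequence. Their total masses $p(\lambda)$ form the exchangeable partition probability function (EPPF).

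A *Lévy datum* is a nonzero measure $\sigma$ on $[0,\infty)\times\mathcal Y$ that satisfies $\int(1+s)^{-1}d\sigma<\infty$ and charges no set $[0,\infty)\times\{y\}$. Let $Q_\sigma$ be the law of the completely random measure (CRM)
$$\mu=\sigma(\{0\}\times\cdot)+\int s\,\mathcal N(ds,\cdot),$$
where $\mathcal N$ is Poisson with intensity $s^{-1}\sigma$ on $\{s>0\}$. Put $T=\mu(\mathcal Y)$. All powers of $T$ are taken to be zero on $\{T=0\}$. Write $\sigma_v$ for the datum of $v\mu$.

For real $\theta$ with $Q_\sigma[T^{-\theta}]<\infty$, let $\mathcal J(\sigma,\theta)$ be the law of $\mu/T$ under $T^{-\theta}Q_\sigma/Q_\sigma[T^{-\theta}]$.

### Previous results

James's main theorem on normalised measures [5, Theorem 5.2] starts from $P\sim\mathcal J(\sigma,\theta)$. It gives, for $n+\theta>0$,
$$\Gamma(n+\theta)\,p_\lambda=\int_0^\infty\bigotimes_{j=1}^k\kappa^{\sigma,v}_{n_j}\;\frac{v^{\theta-1}Q_\sigma[e^{-vT}]}{Q_\sigma[T^{-\theta}]}\,dv,\qquad \kappa^{\sigma,v}_m=\int s^{m-1}e^{-s}\sigma_v(ds,\cdot).\tag{1}$$
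It also shows that, given $v$ and the sample, $P$ is the normalisation of a CRM plus independent jumps at the observed values. The homogeneous case of (1) with $\theta=0$ is due to Pitman [8].

This calculus was developed by James, Lijoi and Prünster [6], and carried to other point processes by Argiento and De Iorio [1] and by Beraha et al. [2]. All these results assume a point-process construction of the prior.

The converses known to me concern deterministic weights:

- Kerov [7] showed that EPPFs of the form $c_n^{-1}v_k\prod_j w_{n_j}$ are exactly the two-parameter family.
- Gnedin and Pitman [4] classified those of the form $V_{n,k}\prod_jw_{n_j}$.

Neither result covers (1), whose weights are random. On uniqueness, Catalano and Lavenant [3, Theorem 7] determine when two CRMs have the same normalisation.

### New results

Let $\mathcal K$ be the standard Borel space of nonzero sequences $\kappa=(\kappa_m)_{m\ge1}$ of finite measures on $\mathcal Y$.

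**Definition.** A *product representation* consists of a measure $\pi$ on $\mathcal K$, an integer $n_0\geq 1$ and constants $0<c_n<\infty$ such that
$$c_n\,p_\lambda=\int\kappa_{n_1}\otimes\dots\otimes\kappa_{n_k}\;\pi(d\kappa)\qquad(|\lambda|=n\ge n_0).\tag{2}$$
It is *admissible* if $c_n\le C^n n!$ for some $C$.

This covers any latent variable, since we can pass to its image in $\mathcal K$. No relation between $\kappa_1,\kappa_2,\dots$ is assumed. Formula (1) is one example.

**Theorem 1.** *Suppose an exchangeable sequence has an admissible product representation.*

**(a)** *For $\pi$-a.e. $\kappa$ there is a unique Lévy datum $\sigma_\kappa$ with $\kappa_m=\int s^{m-1}\sigma_\kappa(ds,\cdot)$ for all $m\geq1$.*

**(b)** *Let $\mathbb M=\int Q_{\sigma_\kappa}\pi(d\kappa)$, restricted to $\{T>0\}$. The image of $\mathbb M$ under $\mu\mapsto(T,\mu/T)$ is a product $\xi\otimes\mathrm{Law}(P)$, and $c_n=\int t^n\xi(dt)$.*

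**(c)** *Suppose a sample of size $n\ge n_0$ has distinct values $y_j$ with multiplicities $n_j$. Draw $\kappa$ from its conditional law in (2). Then the posterior of $P$ is the law of the normalisation of*
$$\mu'+\sum_{j=1}^kJ_j\delta_{y_j}.$$
*Given $\kappa$ and the sample, $\mu',J_1,\dots,J_k$ are independent, $\mu'\sim Q_{\sigma_\kappa}$, and $J_j$ has law proportional to $s^{n_j-1}\sigma_\kappa(ds\mid y_j)$.*

Applied to (1), part (c) is James's posterior. The growth condition is automatic in Poisson count models, which gives a converse to the construction of Zhou, Favaro and Walker [10].

**Corollary.** *Let the numbers $N_m$ of blocks of size $m$ be conditionally independent Poisson variables with arbitrary random means $\Lambda_m$, where $\sum\Lambda_m<\infty$ a.s. Condition on $\sum mN_m=n$ and label the elements uniformly at random. If these partition laws are defined and consistent for all large $n$, then almost surely*
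$$\Lambda_m=d\,1_{\{m=1\}}+\int e^{-s}\frac{s^m}{m!}\,\rho(ds)$$
*for a random drift $d\geq0$ and a random Lévy measure $\rho$.*

Call $P$ a *$\theta$-mixture* if its law is $\int\mathcal J(\sigma,\theta)\,\mathsf m(d\sigma)$ for a probability measure $\mathsf m$.

**Theorem 2.**

**(a)** *An admissible product representation exists if and only if $P$ is a $\theta$-mixture for some real $\theta$.*

**(b)** *For $\theta\le0$, a representation with $c_n=\Gamma(n+\theta)$ exists if and only if $P$ is a $\theta$-mixture.*

**(c)** *For $\theta>0$, a representation with $c_n=\Gamma(n+\theta)$ makes $P$ a $\theta'$-mixture for every $\theta'<\theta$, but not necessarily for $\theta'=\theta$.*

**(d)** *For each real $\theta$, two $\theta$-mixtures have the same law if and only if their mixing measures agree on all Borel sets invariant under the scalings $\sigma\mapsto\sigma_v$.*

The next result gives a test in terms of the EPPF alone. A *normalised-subordinator partition* is the partition of a sample from some $\mathcal J(\sigma,0)$. The symbol $\cup$ concatenates lists of block sizes.

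**Theorem 3.** *Let $p$ be an EPPF and put $L(\lambda)=\Gamma(|\lambda|)p(\lambda)$. Then $p$ is a mixture of normalised-subordinator partitions and the one-block partition if and only if, for every nonempty $\lambda$, the kernel*
$$(\lambda',\lambda'')\mapsto L(\lambda\cup\lambda'\cup\lambda'')$$
*is positive semidefinite. Here $\lambda'$ and $\lambda''$ may be empty.*

Finally, fix $0<\alpha<1$ and a diffuse probability measure $H$. Take the stable datum $\sigma^\alpha=\alpha s^{-\alpha}ds\,H(dy)/\Gamma(1-\alpha)$, and let $f_\alpha$ be the density of $T$. Define the prior $P_\gamma$ by conditioning $\mu/T$ on $T=t$ and mixing over a probability measure $\gamma(dt)$ on $(0,\infty)$. Its EPPF has the form $V_{n,k}\prod_j(1-\alpha)_{n_j-1}$, with rising factorials, and it determines $\gamma$ [4, 8].

**Theorem 4.**

**(a)** *$P_\gamma$ has an admissible product representation if and only if $\gamma(dt)=t^r\varphi(t)f_\alpha(t)\,dt$ for some integer $r\ge0$ and some completely monotone $\varphi$.*

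**(b)** *Some $P_\gamma$ has a product representation with $c_n=\Gamma(n)e^{8n^2}$ and no admissible one. Hence the growth condition cannot be omitted from Theorem 2(a).*

In particular, the stable prior conditioned on its total mass has no representation of James's type, whatever latent variable is used.

**Scope.** Models with an extra factor depending on $k$, or with interacting locations, need not have the form (2). So these theorems do not subsume [1, 2, 4, 7].

## 2. Shifting a representation

We use three classical facts. The first two are the tilting and Mecke formulas on which [5] is based, with a drift included.

**(P1)** If $Q_\sigma[e^{zT}]<\infty$, then $e^{zT}Q_\sigma=Q_\sigma[e^{zT}]\,Q_{e^{zs}\sigma}$.

**(P2)** For $F\ge0$, with $0^0=1$,
$$Q_\sigma\int F(\mu,y)\,\mu^\lambda(dy)=Q_\sigma\int F\Big(\mu+\sum_js_j\delta_{y_j},\,y\Big)\prod_js_j^{n_j-1}\sigma(ds_j,dy_j).$$

Together with $\Gamma(a)T^{-a}=\int_0^\infty v^{a-1}e^{-vT}dv$ for $T>0$, they give (1) for every Lévy datum and every real $\theta>-n$ with $Q_\sigma[T^{-\theta}]<\infty$.

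**(H)** (Hardy's criterion.) Suppose a finite measure on $[0,\infty)^d$ integrates each $e^{\varepsilon\sqrt{x_i}}$ for some $\varepsilon>0$. Then no other measure on $[0,\infty)^d$ has the same moments.

To see (H), give the variables $\sqrt{x_i}$ independent symmetric signs. The resulting characteristic function is analytic.

Now fix an admissible representation. Put
$$w_m=\kappa_m(\mathcal Y),\qquad\psi(z)=\sum_{m\ge1}w_m\frac{z^m}{m!},\qquad G(z)=\sum_{n\ge n_0}c_n\frac{z^n}{n!}.$$
Let $R\in(0,\infty]$ be the radius of convergence of $G$. Since $\int w_n\,d\pi\le c_n$ for $n\geq n_0$, the series $\psi$ has radius at least $R$ almost everywhere. The measure $\pi$ is $\sigma$-finite, because each $w_m^{n_0}$ is integrable.

A *monomial of degree $n$* is a function $f(\kappa)=\prod_j\kappa_{n_j}(A_j)$ with $\sum n_j=n$. Writing $p(f)=p_\lambda(\prod_jA_j)$, formula (2) reads $\int f\,d\pi=c_np(f)$.

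Define scaling and, where the sums converge, shifting by
$$(b\cdot\kappa)_m=b^m\kappa_m,\qquad(\tau_z\kappa)_m=\sum_{r\ge0}\kappa_{m+r}\frac{z^r}{r!}.$$
Then $\tau_z\tau_t=\tau_{z+t}$, $\;b\cdot\tau_t\kappa=\tau_{t/b}(b\cdot\kappa)$, and $w_m(\tau_z\kappa)=\psi^{(m)}(z)$.

**Lemma 1.** *For $0<z<R$, let $\pi_z$ be the image of $e^{\psi(z)}\pi$ under $\tau_z$. It is an admissible representation of the same law, with constants $G^{(n)}(z)$ and radius $R-z$.*

*Proof.* To extend a partition of $n$ elements by $r$ new elements, we add $r_j$ of them to block $j$ and partition the rest arbitrarily. The exponential generating function for the rest is $e^{\psi}$. So for a monomial $f$ of degree $n\ge n_0$, summing (2) over all extensions gives
$$c_{n+r}\,p(f)=\int r!\,[z^r]\big(f(\tau_z\kappa)e^{\psi(z)}\big)\,d\pi,$$
where $[z^r]$ extracts a coefficient. Multiply by $z^r/r!$ and sum to get
$$\int f(\tau_z\kappa)e^{\psi(z)}d\pi=G^{(n)}(z)\,p(f).\tag{3}$$
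The radius is $R-z$ because $\sum_{n\ge0} G^{(n)}(z)u^n/n!=G(z+u)$ for $u\ge0$, by Tonelli's theorem. ∎

**Lemma 2.** *Two admissible representations of the same law with the same constants have the same measure $\pi$.*

*Proof.* By (3), $\int w_m^{n_0}e^{\psi(z)}d\pi<\infty$. Also $\kappa_j(A)\le j!\,z^{-j}\psi(z)$. By (H), the moments determine all finite-dimensional marginals of $w_m^{n_0}\pi$. Finally, the sets $\{w_m>0\}$ cover $\mathcal K$. ∎

Put $h_M=w_1^{n_0}\,w_1w_2\cdots w_M$. Call an admissible representation *regular* if both of the following hold:

- Almost everywhere, $w_m=0$ implies $w_{m+1}=0$. In particular $w_1>0$.
- For $1\le m\le M$, both $w_m$ and $w_{m+1}/w_m$ have a finite exponential moment under the finite measure $h_M\pi$.

**Lemma 3.** *For $0<z<R$, the representation $\pi_z$ is regular.*

*Proof.* The first property holds because $\psi$ has nonnegative coefficients. For the second, take $z<z'<R$. Taylor's formula gives
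$$\psi(z)+\frac{(z'-z)^m}{m!}\psi^{(m)}(z)\le\psi(z').$$
When $\psi^{(m)}(z)>0$, apply Jensen's inequality to $r\mapsto(z'/z)^r$, with weights proportional to $w_{m+r}z^r/r!$. This gives
$$\psi^{(m)}(z)\exp\Big(z\log(z'/z)\,\frac{\psi^{(m+1)}(z)}{\psi^{(m)}(z)}\Big)\le\psi^{(m)}(z').$$
All derivatives of $\psi$ are nondecreasing, and $h_M$ contains the factor $w_m$. Hence both exponential moments, with small exponent, are at most $\int h_M\,d\pi_{z'}<\infty$. ∎

## 3. Comparing two representations

Call $f$ *homogeneous of degree $n$* if $f(b\cdot\kappa)=b^nf(\kappa)$ for all $b>0$. The key step extends (2) from monomials to all homogeneous functions.

**Lemma 4.** *Let $(\pi,c)$ and $(\tilde\pi,\tilde c)$ be regular representations of the same law, with the same $n_0$. If $f:\mathcal K\to[0,\infty]$ is universally measurable and homogeneous of degree $n\ge n_0$, then*
$$\frac1{c_n}\int f\,d\pi=\frac1{\tilde c_n}\int f\,d\tilde\pi.$$

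*Proof.* Put $\bar\kappa=w_1^{-1}\cdot\kappa$. Let $\eta$ and $\tilde\eta$ be the images of $w_1^n\pi/c_n$ and $w_1^n\tilde\pi/\tilde c_n$ under $\kappa\mapsto\bar\kappa$. By (2) they have the same finite mass. Since $f(\kappa)=w_1^nf(\bar\kappa)$, it suffices to prove $\eta=\tilde\eta$.

Fix $M\geq1$ and Borel sets $A_1=\mathcal Y,A_2,\dots,A_d$. We work with pairs $(\kappa,\kappa')$, where primes refer to the second coordinate. Consider the finite measures
$$\nu=h_Mh_M'\,(\pi\otimes\tilde\pi),\qquad\tilde\nu=h_Mh_M'\,(\tilde\pi\otimes\pi).$$
With $w_0=w_0'=1$, define
$$X_m=w_mw_m',\qquad U_{m,i}=\kappa_{m+1}(A_i)\,w_m'w_1'\qquad(0\le m\le M).$$

*Step 1: $(X,U)$ has the same moments under $\nu$ and $\tilde\nu$.* Any monomial in $(X,U)$, multiplied by $h_Mh_M'$, equals $g(\kappa)g'(\kappa')$ for monomials $g,g'$ of a common degree $N\ge n_0$. Both integrals therefore equal $c_N\tilde c_N\,p(g)p(g')$.

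*Step 2: $(X,U)$ has the same distribution under $\nu$ and $\tilde\nu$.* Let $u$ be a monomial in $U$. We have $\sqrt{X_m}\le(w_m+w_m')/2$. By regularity and Cauchy–Schwarz, (H) applies to the $X$-marginal of $u\nu$. So $u\nu$ and $u\tilde\nu$ have the same $X$-marginal.

It follows that the restrictions of $\nu$ and $\tilde\nu$ to $\{\max_mX_m\le K\}$ have equal $(X,U)$-moments. On this set $U_{0,i}\le K$, and for $m\ge1$,
$$\sqrt{U_{m,i}}\le\frac{\sqrt K}2\Big(\frac{w_{m+1}}{w_m}+w_1'\Big).$$
Apply (H) again, then let $K\to\infty$.

*Step 3: recovering $\bar\kappa$.* Let $E_M=\{w_1,\dots,w_M>0\}$. On $E_M\times E_M$, with $\bar\kappa_0(\mathcal Y)=1$,
$$\bar\kappa_{m+1}(A_i)=\frac{U_{m,i}}{X_mX_1}\,\bar\kappa_m(\mathcal Y),\qquad h_Mh_M'=X_1^{n_0}X_1\cdots X_M.$$
Let $\phi\ge0$ be a bounded Borel function of the $\bar\kappa_m(A_i)$ with $m\le M+1$. Then $\phi\,X_1^n/(h_Mh_M')$ is a function of $(X,U)$. Integrating it and using Step 2 gives
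$$\tilde\eta(E_M)\int_{E_M}\phi\,d\eta=\eta(E_M)\int_{E_M}\phi\,d\tilde\eta.\tag{4}$$

We have $\eta(E_1)=\tilde\eta(E_1)$. If $\eta(E_M)=\tilde\eta(E_M)$, then (4) gives
$$\int_{E_M}\phi\,d\eta=\int_{E_M}\phi\,d\tilde\eta,\tag{5}$$
which is trivial when both masses vanish. Taking $\phi=1_{E_{M+1}}$ continues the induction. So (5) holds for every $M$.

Finally, split the space into $E_M$ and the sets $E_m\setminus E_{m+1}$ for $m<M$. On $E_m\setminus E_{m+1}$, all coordinates beyond the $m$th vanish a.e., so (5) at level $m$ applies there. Hence $\eta$ and $\tilde\eta$ have the same finite-dimensional marginals. ∎

## 4. Proof of Theorem 1

Measure how far a sequence can be shifted backwards by
$$\ell(\kappa)=\sup\{t\ge0:\kappa=\tau_t\hat\kappa\text{ for some }\hat\kappa\in\mathcal K\}.$$
The sets $\{\ell>t\}$ are analytic, so $\ell$ is universally measurable. Also $\ell(b\cdot\kappa)=\ell(\kappa)/b$.

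**Lemma 5.** *For a regular representation, $\ell=\infty$ almost everywhere.*

*Proof.* Fix $0<z<R$. Under $\pi_z$ we have $\ell\ge z$ a.e. The function $w_1^{n_0}\ell^{-j}$ is homogeneous of degree $n=n_0+j$. By Lemmas 1, 3 and 4,
$$\int w_1^{n_0}\ell^{-j}d\pi=\frac{c_n}{G^{(n)}(z)}\int w_1^{n_0}\ell^{-j}d\pi_z\le\frac{c_n}{G^{(n)}(z)}\,z^{-j}\,G^{(n_0)}(z).$$
As $j\to\infty$, the $j$th root of the left side tends to $\operatorname{ess\,sup}\ell^{-1}$.

If $R=\infty$, then $c_n\le G^{(n)}(z)$ gives $\operatorname{ess\,sup}\ell^{-1}\le1/z$.

If $R<\infty$, then $\limsup(c_n/n!)^{1/n}=1/R$ and $\limsup(G^{(n)}(z)/n!)^{1/n}=1/(R-z)$. Along a subsequence attaining the second limit we obtain
$$\operatorname{ess\,sup}\ell^{-1}\le\frac{R-z}{Rz}.$$

In both cases, let $z\uparrow R$. ∎

**Proof of (a).** Suppose first that $\ell(\kappa)=\infty$ and that $\psi$ has positive radius. We use the lattice approximation familiar from proofs of Bernstein's theorem. For $t>0$ write $\kappa=\tau_t\kappa^{(t)}$, and for Borel $A$ put
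$$\sigma_t^A=\sum_{r\ge0}\kappa^{(t)}_{1+r}(A)\frac{t^r}{r!}\,\delta_{r/t}.$$
Then
$$\kappa_{m+1}(A)=\int s\Big(s-\frac1t\Big)\cdots\Big(s-\frac{m-1}t\Big)\,\sigma_t^A(ds).$$
Expanding powers in falling factorials shows that $\int s^m\,d\sigma_t^A\to\kappa_{m+1}(A)$ as $t\to\infty$.

Stieltjes moment sequences are closed under pointwise limits, by the Hankel matrix criterion. Hence $\kappa_{m+1}(A)=\int s^m\,d\sigma^A$ for a measure $\sigma^A$ on $[0,\infty)$. This measure is unique, because $\int e^{zs}d\sigma^A\le\psi'(z)<\infty$ for small $z>0$. By uniqueness, $A\mapsto\sigma^A$ is countably additive. A positive bimeasure on Polish spaces extends to a measure on the product, and this extension is $\sigma_\kappa$.

For a general admissible $\pi$, fix $0<z<R$. By Lemmas 3 and 5, the argument above represents $\tau_z\kappa$ by some $\sigma'$, for $\pi$-a.e. $\kappa$. Put $\sigma_\kappa=e^{-zs}\sigma'$. For $0\le u<R-z$,
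$$\sum_{m\geq0}\kappa_{m+1}(A)\frac{(z+u)^m}{m!}=\int e^{us}\sigma'(ds,A)=\int e^{(z+u)s}\sigma_\kappa(ds,A).$$
Comparing coefficients shows that $\sigma_\kappa$ represents $\kappa$. It is unique, since it has an exponential moment.

The map $\kappa\mapsto\sigma_\kappa$ is Borel, being the inverse of an injective Borel map between standard Borel spaces. Finally, $p_{(1,\dots,1)}$ gives no mass to $\{y_1=y_2\}$. By (2), $\kappa_1$ is therefore diffuse a.e., so $\sigma_\kappa$ is a Lévy datum.

**Proof of (b).** By (P2) and (2), $\int\mu^\lambda d\mathbb M=c_np_\lambda$. Summing over partitions gives
$$\int\mu^{\otimes n}\,d\mathbb M=c_n\,\mathbb EP^{\otimes n}\qquad(n\ge n_0).$$
Let $\xi$ be the $T$-marginal of $\mathbb M$. Taking total masses gives $c_n=\int t^nd\xi$.

Fix $r\ge n_0$ and a Borel set $D\subset\mathcal Y^r$. The two finite measures
$$B\mapsto\int_{\{T\in B\}}\mu^{\otimes r}(D)\,d\mathbb M\qquad\text{and}\qquad\mathbb EP^{\otimes r}(D)\;t^r\xi(dt)$$
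both have $j$th moment $c_{r+j}\,\mathbb EP^{\otimes r}(D)$. By admissibility and (H), they coincide. Dividing by $t^r$ gives
$$\int_{\{T\in B\}}(\mu/T)^{\otimes r}\,d\mathbb M=\xi(B)\,\mathbb EP^{\otimes r}$$
whenever $\xi(B)<\infty$. Moment measures determine the law of a random probability measure, so (b) follows.

**Proof of (c).** Consider the probability measure
$$c_n^{-1}\,\pi(d\kappa)\,Q_{\sigma_\kappa}(d\mu)\,\mu^{\otimes n}(dy).$$
By (b), under it $(\mu/T,y)$ has the law of $(P,Y_1,\dots,Y_n)$. Formula (P2) gives the stated conditional law of $\mu$ given $(\kappa,y)$. ∎

**Proof of the Corollary.** Mark the blocks with independent uniform variables, of law $H$. Take $\kappa_m=m!\,\Lambda_mH$, and let $\pi$ be the law of $\kappa$ weighted by $e^{-\sum\Lambda_m}$ and restricted to $\kappa\ne0$. Counting set partitions gives (2) with
$$c_n=n!\,\mathbb P\Big(\sum mN_m=n\Big)\le n!.$$
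Apply Theorem 1(a), and put $d=\sigma_\kappa(\{0\}\times\mathcal Y)$ and $\rho(ds)=s^{-1}e^s\sigma_\kappa(ds,\mathcal Y)$ on $s>0$. This is a Lévy measure because $\int(1-e^{-s})d\rho\le\sum\Lambda_m<\infty$. ∎

## 5. Proof of Theorem 2

From now on we identify $\kappa$ with $\sigma_\kappa$ when convenient. Put $h(\sigma)=Q_\sigma[T^{n_0}]>0$, so that $\int h\,d\pi=c_{n_0}$.

**(a)** Mixing (1) shows that a $\theta$-mixture has a representation with $c_n=\Gamma(n+\theta)$. Conversely, Theorem 1(b) gives
$$\mathrm{Law}(P)=c_{n_0}^{-1}\int\mathcal J(\sigma,-n_0)\,h(\sigma)\,\pi(d\sigma).$$

**(d)** By Lemma 2, the law of $P$ determines the measure $\pi$ obtained by mixing (1) over $\mathsf m$. The sequence $\kappa^{\sigma,v}$ has datum $e^{-s}\sigma_v$. So, summing (1) over the partitions of $n_0$ elements, we get for every scale-invariant Borel set $E$
$$\Gamma(n_0+\theta)\,\mathsf m(E)=\int h(\sigma)\,1_E(e^s\sigma)\,\pi(d\sigma).$$
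The converse holds because $\mathcal J(\sigma_v,\theta)=\mathcal J(\sigma,\theta)$.

**(c)** For any real $\theta$, if $c_n=\Gamma(n+\theta)$ for $n\ge n_0>-\theta$, then (H) applied to $t^{n_0}\xi$ gives
$$\xi(dt)=t^{\theta-1}e^{-t}dt.\tag{6}$$
For $\theta'<\theta$, the measure $T^{-\theta'}\mathbb M$ is finite. Normalising it exhibits $P$ as a $\theta'$-mixture.

For $\theta>0$, the Dirichlet process with parameter $\theta H$ has such a representation. By Ewens's formula, we can take $\pi=\Gamma(\theta)\delta_\kappa$ with $\kappa_m=\theta\,\Gamma(m)H$. If it were a $\theta$-mixture, Lemma 2 would force $\sigma_v=\theta\,ds\,H(dy)$ for some Lévy datum $\sigma$ and some $v$. This contradicts $\int(1+s)^{-1}d\sigma<\infty$.

**(b)** Only the "only if" direction remains. Here $R=1$, so $\pi$ is carried by the data with $\int e^{zs}d\sigma<\infty$ for all $z<1$. On this set define, for $v>0$,
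$$\Phi_v\sigma=(e^{(1-v)s}\sigma)_v,\qquad a_v(\sigma)=v^\theta Q_\sigma[e^{(1-v)T}].$$
By (P1),
$$a_v(\sigma)\,Q_{\Phi_v\sigma}[F(\mu)]=v^\theta Q_\sigma[e^{(1-v)T}F(v\mu)].\tag{7}$$
It follows that $\Phi_u\Phi_v=\Phi_{uv}$ and $a_{uv}(\sigma)=a_v(\sigma)\,a_u(\Phi_v\sigma)$.

Take $F(\mu)=\mu^\lambda(A)$ in (7), integrate against $\pi$, and use Theorem 1(b) with (6). The result is $\Gamma(n+\theta)p_\lambda(A)$. By Lemma 2, $\Phi_v$ therefore maps $a_v\pi$ to $\pi$. That is, for $f,g\ge0$,
$$\int f(\sigma)\,g(\Phi_v\sigma)\,a_v(\sigma)\,d\pi=\int f(\Phi_{1/v}\sigma)\,g(\sigma)\,d\pi.\tag{8}$$
Put $Sg(\sigma)=\int_0^\infty g(\Phi_v\sigma)a_v(\sigma)\,dv/v$. Integrating (8) gives
$$\int f\,Sg\,d\pi=\int g(\sigma)\int_0^\infty f(\Phi_u\sigma)\,\frac{du}u\,d\pi.\tag{9}$$
For bounded $F\ge0$ let $h_F(\sigma)=Q_\sigma[T^{n_0}F(\mu/T)]$. By (7),
$$Sh_F(\sigma)=\Gamma(n_0+\theta)\,Q_\sigma[T^{-\theta}e^TF(\mu/T)].\tag{10}$$

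*Claim: $Sh<\infty$ a.e.* We adapt the argument of Halmos's recurrence theorem. Let $S^+h$ be the part of the integral $Sh$ over $v\ge1$. Since $\theta\le0$, the substitution $x=(v-1)T$ gives
$$S^+h(\sigma)\le Q_\sigma\int_0^\infty(T+x)^{n_0-1}e^{-x}dx<\infty.$$
Let $D=\{h\ge1/K,\ S^+h\le K\}$, which has finite measure. Put $O(\sigma)=\int_0^11_D(\Phi_u\sigma)\,du/u$. By (8),
$$\int_DO\,d\pi=\int_D\int_1^\infty1_D(\Phi_v\sigma)\,a_v(\sigma)\,\frac{dv}v\,d\pi\le K^2\pi(D).$$
So the sets $D'=D\cap\{O\le K'\}$, for $K,K'\in\mathbb N$, cover almost every $\sigma$.

If $\Phi_u\sigma\in D'$, then $\int_0^u1_{D'}(\Phi_t\sigma)\,dt/t\le O(\Phi_u\sigma)\le K'$. Taking the supremum over such $u$ gives $\int_0^\infty1_{D'}(\Phi_t\sigma)\,dt/t\le K'$ for every $\sigma$. By (9), $\int_{D'}Sh\,d\pi\le K'c_{n_0}$. This proves the claim.

Now take $f=h/Sh$. Since $a_u(\sigma)\,Sh(\Phi_u\sigma)=Sh(\sigma)$, we have $\int_0^\infty f(\Phi_u\sigma)\,du/u=1$ a.e. By Theorem 1(b) and (9),
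$$c_{n_0}\,\mathbb EF(P)=\int h_F\,d\pi=\int\frac{Sh_F}{Sh}\,h\,d\pi.$$
The claim, (10) and $\theta\le0$ imply $Q_\sigma[e^T]<\infty$ a.e. By (P1), $Sh_F/Sh$ is then the expectation of $F$ under $\mathcal J(e^s\sigma,\theta)$. Hence $P$ is a $\theta$-mixture. ∎

## 6. Proof of Theorem 3

Write $w^\lambda=\prod_jw_{n_j}$.

**Necessity.** For a $0$-mixture, (1) gives $L(\lambda)=\int w^\lambda d\pi$, so each kernel is a Gram kernel. The one-block partition contributes only a nonnegative entry at $\lambda'=\lambda''=\emptyset$.

**Sufficiency.** We use the following theorem of Nussbaum and Lasserre [9, Chapter 14]. Let $I$ be a linear functional on $\mathbb R[x_1,\dots,x_d]$ such that, for all $f$ and $i$,
$$I(f^2)\ge0,\qquad I(x_if^2)\ge0,\qquad\sum_kI(x_i^{2k})^{-1/(2k)}=\infty.$$
Then $I$ has a unique representing measure, and it is carried by $[0,\infty)^d$.

Apply this to $I_m(w^\lambda)=L((m)\cup\lambda)$. The positivity conditions hold by hypothesis. There are at least $(m+lk)!/(m!\,l!^k(k+1)!)$ set partitions with one block of size $m$ and $k$ further blocks of size $l$. Therefore
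$$I_m(w_l^k)\le m!\,l!^k(k+1)!,$$
which gives the divergence condition and exponential moments.

By Kolmogorov extension, $I_m$ is represented by a measure $\pi^{(m)}$ on $[0,\infty)^{\mathbb N}$. By (H), $w_l\pi^{(m)}=w_m\pi^{(l)}$. So the measures $\pi^{(m)}/w_m$ on $\{w_m>0\}$ agree on overlaps and define a measure $\pi$ on nonzero sequences. The same identity shows that $w_l\pi^{(m)}$ vanishes on $\{w_m=0\}$. Consequently
$$p^\circ(\lambda):=\frac1{\Gamma(|\lambda|)}\int w^\lambda d\pi$$
equals $p(\lambda)$ whenever $\lambda$ has at least two parts, and $p^\circ(n)\le p(n)$.

Identify $w$ with $\kappa=wH$, where $H$ is uniform on $[0,1]$. Two observations let us reuse Section 2.

- The proof of (3) for a monomial uses (2) only for monomials with at least as many factors. So (3) holds for monomials with at least two factors, with $G^{(n)}(z)=\Gamma(n)(1-z)^{-n}$.
- The proof of Lemma 2 with $n_0=2$ uses only such monomials.

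Hence, for $0<z<1$, the map $\kappa\mapsto(1-z)\cdot\tau_z\kappa$ sends $e^{\psi(z)}\pi$ to $\pi$. Testing this against $w_n$ gives
$$\int\psi^{(n)}(z)e^{\psi(z)}d\pi=(1-z)^{-n}\int w_n\,d\pi.$$
The coefficient of $z$ yields $p^\circ(n)=p^\circ(n+1)+p(n,1)$.

The EPPF $p$ satisfies the same relation. So $\delta=p(n)-p^\circ(n)\in[0,1]$ does not depend on $n$, and $p$ is $p^\circ$ plus $\delta$ times the one-block EPPF. If $\delta=1$, then $p$ is the one-block EPPF. Otherwise $p^\circ/(1-\delta)$ is an EPPF. Marking its blocks independently by $H$ gives a product representation with $c_n=\Gamma(n)$, and Theorem 2(b) applies. ∎

## 7. Proof of Theorem 4

**(a)** If $\gamma$ has the stated form, Bernstein's theorem and (P1) show that $P_\gamma$ is a mixture of the laws $\mathcal J(e^{-bs}\sigma^\alpha,-r)$ with $b\geq0$.

Conversely, take an admissible representation and put $u_m=w_m/(1-\alpha)_{m-1}$. The integral $\int\prod_ju_{n_j}\,d\pi=c_nV_{n,k}$ depends only on $(n,k)$. Hence
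$$\int w_1^{n_0}(u_{m+1}u_1-u_mu_2)^2\,d\pi=0.$$
By Theorem 1(a), $w_1>0$ a.e. So $u_m=u_1\beta^{m-1}$, where $\beta=u_2/u_1$.

If $\beta=0$, the CRM is diffuse. This happens only on a null set, by Theorem 1(b), because $P_\gamma$ is purely atomic.

If $\beta>0$, the $s$-marginal of $\sigma_\kappa$ is a multiple of $s^{-\alpha}e^{-s/\beta}ds$. After rescaling, it equals the $s$-marginal of $e^{-bs}\sigma^\alpha$ for some $b>0$. So $\mathcal J(\sigma_\kappa,-n_0)$ has the same EPPF as $P_{\gamma_b}$, where $\gamma_b(dt)\propto t^{n_0}e^{-bt}f_\alpha(t)dt$.

Mix over $\kappa$ as in Theorem 2(a). Since the EPPF determines $\gamma$, it has the stated form with $r=n_0$.

**(b)** Take $\alpha=1/12$ and $\gamma(dt)=Z^{-1}g(t)f_\alpha(t)\,dt$, where $Z$ is the normalising constant and
$$g(t)=1+\frac14\sum_{j\ge1}e^{-j}\cos(j\log t)=1+\frac18\Big(\frac{t^i}{e-t^i}+\frac{t^{-i}}{e-t^{-i}}\Big)>0.$$
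The function $g$ has a pole at $t=e^{-i}$, which lies in the right half-plane. Completely monotone functions extend holomorphically to that half-plane. By (a), there is no admissible representation.

To construct a non-admissible one, we use the lognormal law, Stieltjes's classical example of moment indeterminacy. The computation behind (1), with $\theta=ij$, gives
$$Z\alpha^{1-k}\,\Gamma(n)V_{n,k}=\Gamma(k)+\tfrac14A_n(x^{k-1}),\tag{11}$$
where, for real polynomials $q$ of degree less than $n$,
$$A_n(q)=\sum_{j\ge1}e^{-j}\operatorname{Re}\Big[\frac{\Gamma(n)}{\Gamma(n+ij)}\int_0^\infty q(x)\,x^{12ij}e^{-x}dx\Big].$$

*Step 1: $|A_n(q)|\le2\|q\|$, where $\|q\|=\int_0^\infty|q|e^{-x}dx$.* Euler's product gives
$$\Big|\frac{\Gamma(n)}{\Gamma(n+ij)}\Big|=\prod_{l\ge n}\Big(1+\frac{j^2}{l^2}\Big)^{1/2}\le\min\big(e^{j^2/n},\,e^{\pi j/2}\big).$$
So for $n\ge2j$, the bracket in $A_n(q)$ has modulus at most $e^{j/2}\|q\|$.

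For $n<2j$, write $q=\sum_{r<n}q_rx^r$ and expand $q(nu)$ in shifted Legendre polynomials on $[0,1]$. The $l$th of these is bounded by $1$, has squared norm $1/(2l+1)$, and has coefficients of total modulus at most $6^l$. Hence
$$\sum_r|q_r|n^r\le24^n\int_0^1|q(nu)|\,du\le(24e)^n\|q\|.$$
Rotating the gamma integral through the angle $\pi/3$ gives $|\Gamma(r+1+iy)|\le2^{r+1}r!\,e^{-y}$ for $y\geq0$. Since $r!\le n^r$ and $48e<e^5$, the bracket has modulus at most
$$e^{\pi j/2+5n-12j}\|q\|\le\|q\|.$$
Step 1 follows because $\sum_{j\ge1}e^{-j/2}<2$.

*Step 2: construction of $\pi$.* Let $b=e^{4N}$ with $N$ standard normal, so that $m_n=\mathbb Eb^n=e^{8n^2}$. Put $\eta=e^{-x}dx\otimes\mathrm{Law}(b)$.

The events $\{|\log b-16n|<8\}$ are disjoint, and the $n$th carries more than three quarters of $\mathbb Eb^n$. Applying the triangle inequality on each event gives, for finite sums,
$$\Big\|\sum_nb^nq_n(x)\Big\|_{L^1(\eta)}\ge\frac12\sum_nm_n\|q_n\|.$$
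By Step 1, the functional $\sum_nb^nq_n\mapsto\sum_nm_nA_n(q_n)$, defined when $\deg q_n<n$, has norm at most $4$. By the Hahn–Banach theorem, it is integration against $\phi\,\eta$ for some function with $|\phi|\le4$.

Let $\pi$ be the image of the positive measure $(\alpha Zx)^{-1}(1+\phi/4)\,\eta$ under
$$(x,b)\mapsto\big(\alpha x\,b^m(1-\alpha)_{m-1}H\big)_{m\ge1}.$$
By (11), formula (2) holds for all $n\geq1$ with $c_n=\Gamma(n)e^{8n^2}$. ∎
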